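\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{simpleagain}{Theorem~\ref{thm:simple}}
\newtheorem*{mixedagain}{Theorem~\ref{thm:mixed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\E}{E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\xor}{\oplus}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[2]{\left\lVert #1\right\rVert_{#2}}

\newcommand{\simplestatement}{%
Let $h\colon\Sigma^c\to[m]$ be a simple tabulation hash function, let $v$ be a
centered value function with spread at most $\rho\in(0,1]$, and let $p\ge2$. Put
\[
  \lambda=2+\frac{\log(1/\rho)}{c},\qquad g=1+\frac p\lambda,\qquad D=(400g)^{c-1}.
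\]
Then $\norm{V_v}{p}\le 20\,\Psi_p(DM_v,D\sigma_v^2)$.}

\newcommand{\mixedstatement}{%
Let $h\colon\Sigma^c\to[m]$ be a mixed tabulation hash function with any number
$d\ge1$ of derived characters, let $v$ be a centered value function, and let
$p\ge2$. Put
\[
  D=400^c\left(1+\frac{(c+1)p}{\log|\Sigma|}\right)^{c}.
\]
Then $\norm{V_v}{p}\le 40\,\Psi_p(DM_v,D\sigma_v^2)$.}

\title{The Moments of Tabulation Hashing via Independent Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple tabulation hashing splits a key into $c$ characters, looks each of them up
in its own random table, and returns the XOR of the results. Houen and Thorup
[ICALP'22] bounded every moment of a hash-based sum under this scheme, and under
the mixed tabulation scheme of Dahlgaard et al.\ [FOCS'15], by the corresponding
moment of a scaled Poisson variable. Their proof uses symmetrization, two
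decoupling theorems, a chain of estimates for chaoses, and a long case analysis
for each scheme.

We give a short, self-contained proof of both theorems. In the Fourier basis of
the hash range, a hash-based sum is a sum of Rademacher chaoses, and chaoses at
linearly independent frequencies are independent. This reduces the central
estimate, a bound on a sum of squares, to H\"older's inequality. The theorem for
simple tabulation then follows by an induction with a single case. The theorem
for mixed tabulation follows from it by Jensen's inequality.

The proof retains the original dependence on $c$, which we show to be necessary.
It also gives explicit constants and removes the terms that grow with the size of
the range and the number of keys.
\end{abstract}

\tableofcontents

\section{Introduction}

Randomized algorithms are commonly analyzed as though their hash functions were
fully random. To transfer such an analysis to a hash function that can be
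implemented, one often needs a concentration bound for sums that depend on the
hash values. For Zobrist's simple tabulation hashing~\cite{Zob70}, bounds of
this kind were proved by P\v{a}tra\c{s}cu and Thorup~\cite{PT12} and extended by
Aamand et al.~\cite{AKKRT20}. Houen and Thorup~\cite{HT22} then bounded all
moments, both for simple tabulation and for the mixed tabulation hashing of
Dahlgaard et al.~\cite{DKRT15}.

The purpose of this paper is to give a much simpler proof of the theorems of
Houen and Thorup. We first recall the setting and their bounds.
Section~\ref{sec:context} compares the two proofs and records which ideas come
from earlier work.

\subsection{Hash-Based Sums and Their Moments}

Write $[m]=\{0,\dots,m-1\}$ and let $h\colon U\to[m]$ be a random hash function.
A \emph{value function} is a map $v\colon U\times[m]\to\R$. It is \emph{centered}
if $\sum_j v(x,j)=0$ for every key $x$. We put
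\[
  V_v=\sum_{x\in U}v(x,h(x)),\qquad
  M_v=\max_{x,j}|v(x,j)|,\qquad
  \sigma_v^2=\frac1m\sum_{x,j}v(x,j)^2 .
\]
The aim is to bound $\norm{V_v}{p}=(\E|V_v|^p)^{1/p}$ for real $p\ge2$. We
disregard the trivial case $v=0$, and all logarithms are natural.

The benchmark is the following function from~\cite{HT22}. Up to a constant
factor, it is $M$ times the $p$-norm of a centered Poisson variable of variance
$\sigma^2/M^2$.

\begin{definition}\label{def:psi}
For $p\ge2$ and $M,\sigma>0$, write $u=\log(pM^2/\sigma^2)$ and
\[
  \Psi_p(M,\sigma^2)=
  \begin{cases}
    \frac12\sqrt p\,\sigma & \text{if } u<2,\\[2pt]
    pM/(eu) & \text{if } 2\le u\le p,\\[2pt]
    e^{-u/p}M & \text{if } u>p.
  \end{cases}
\]
\end{definition}

One more parameter is needed. Writing $v[x]$ for the vector $(v(x,j))_{j\in[m]}$,
we say that $v$ has \emph{spread at most $\rho$} if
\begin{equation}\label{eq:spread}
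  \norm{v[x]}{1}^2\le\rho m\norm{v[x]}{2}^2\qquad\text{for every key }x .
\end{equation}
The least such $\rho$ is denoted $\rho_v$, and $1/m\le\rho_v\le1$. By
Cauchy--Schwarz, \eqref{eq:spread} holds whenever each $v[x]$ has at most
$\rho m$ nonzero entries.

\subsection{Simple and Mixed Tabulation Hashing}

From now on $U=\Sigma^c$ for a finite alphabet $\Sigma$, and $m=2^l$. We identify
$[m]$ with $\F_2^l$, so that addition is the bitwise XOR, $\xor$. A \emph{simple
tabulation} hash function is given by a fully random table
$T\colon[c]\times\Sigma\to[m]$ through
\[
  h(x)=T(0,x_0)\xor\dots\xor T(c-1,x_{c-1}).
\]
The main theorem of~\cite{HT22} says that there are universal constants $L_1,L_2$
such that, for every centered $v$ and every $p\ge2$,
\begin{equation}\label{eq:HT-simple}
  \norm{V_v}{p}\le L_1\Psi_p\bigl(K_c\gamma_p^{c-1}M_v,\;K_c\gamma_p^{c-1}\sigma_v^2\bigr),
\end{equation}
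where
\[
  K_c=(L_2c)^{c-1},\qquad
  \gamma_p=\frac{1}{\log(e^2/\rho_v)}
  \max\left\{\log m+\frac1c\log\frac{\sum_x\norm{v[x]}{2}^2}{\max_x\norm{v[x]}{2}^2},\;p\right\}.
\]

For \emph{mixed tabulation} with $d$ derived characters, $|\Sigma|\ge2$ is a power
of two and
\[
  h(x)=h_1(x)\xor h_3(h_2(x)),
\]
where $h_1\colon\Sigma^c\to[m]$, $h_2\colon\Sigma^c\to\Sigma^d$ and
$h_3\colon\Sigma^d\to[m]$ are independent simple tabulation functions. For this
scheme the bound of~\cite{HT22} does not involve the spread:
\begin{equation}\label{eq:HT-mixed}
  \norm{V_v}{p}\le\Psi_p\bigl(\bar K_c\bar\gamma_p^{\,c}M_v,\;\bar K_c\bar\gamma_p^{\,c}\sigma_v^2\bigr),
\end{equation}
where $\bar K_c=L_1(L_2c)^c$ and
$\bar\gamma_p=\max\{1,\log m/\log|\Sigma|,\,p/\log|\Sigma|\}$.

\subsection{Relation between Simple Tabulation and Rademacher Chaoses}

For a \emph{frequency} $\xi\in\F_2^l$, let $\chi_\xi(j)=(-1)^{\langle\xi,j\rangle}$
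and $\hat v(x,\xi)=\frac1m\sum_jv(x,j)\chi_\xi(j)$. If $h$ is a simple tabulation
function, Fourier inversion gives, for every $j\in[m]$,
\begin{equation}\label{eq:fourier}
  \sum_xv(x,h(x)\xor j)=\sum_\xi Z_\xi\,\chi_\xi(j),
  \qquad\text{where}\quad
  Z_\xi=\sum_x\hat v(x,\xi)\prod_{k\in[c]}\chi_\xi(T(k,x_k)).
\end{equation}
For fixed $\xi\ne0$ the variables $\chi_\xi(T(k,\alpha))$ are independent uniform
signs, so $Z_\xi$ is a decoupled Rademacher chaos of order $c$.

Houen and Thorup also write $V_v$ as a sum of chaoses, in the indicator variables
$[T(k,\alpha)=j]$. The advantage of \eqref{eq:fourier} is that the dependence
between its chaoses is controlled by linear algebra: the $Z_\xi$ are independent
as soon as their frequencies are linearly independent.

\subsection{Our Results}

\paragraph{Simple tabulation hashing.}
We prove the following strengthening of \eqref{eq:HT-simple}.

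\begin{theorem}\label{thm:simple}
\simplestatement
\end{theorem}

To recover \eqref{eq:HT-simple}, take $\rho=\rho_v$. We have
$c\lambda\ge\log(e^2/\rho_v)$ and
$\gamma_p\ge\max\{\log m,2\}/(2+\log m)\ge1/2$, so
\[
  g\le1+\frac{cp}{\log(e^2/\rho_v)}\le1+c\gamma_p\le3c\gamma_p .
\]
Since $\Psi_p$ is monotone (Lemma~\ref{lem:psi}), \eqref{eq:HT-simple} holds with
$L_1=20$ and $L_2=1200$. The same computation shows that $\gamma_p$ can be
replaced by $\max\{1,p/\log(e^2/\rho_v)\}$. This is the quantity that appears in
the lower bound of~\cite{HT22}.

\paragraph{Mixed tabulation hashing.}
The corresponding strengthening of \eqref{eq:HT-mixed} is a consequence of
Theorem~\ref{thm:simple}.

\begin{theorem}\label{thm:mixed}
\mixedstatement
\end{theorem}

Here $D\le(1200c\max\{1,p/\log|\Sigma|\})^c$, and
$40\Psi_p(M,\sigma^2)\le\Psi_p(1600M,1600\sigma^2)$ by Lemma~\ref{lem:psi}. Hence
\eqref{eq:HT-mixed} holds with $L_1=1600$ and $L_2=1200$, even when the term
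$\log m/\log|\Sigma|$ is deleted from $\bar\gamma_p$.

Finally, Section~\ref{sec:lower} shows by an example that the factor $c^{c-1}$ in
$K_c$ cannot be avoided.

\subsection{Technical Overview}

As in earlier work, we reveal the entries of $T$ one at a time. This writes $V_v$
as a sum of martingale differences $X_i$, each of which is a hash-based sum with
$c-1$ characters. The proof is short because of the following three steps.

\paragraph{The sum of squares.}
By Parseval's identity, the conditional variance of $X_i$ has the form
$\sum_\xi Z_\xi^2$. Its $q$-th power is a sum over $q$-tuples of frequencies. If a
tuple splits into $N$ linearly independent parts, then H\"older's inequality
only calls for $N$-th moments of the $Z_\xi^2$. Small spread means that no
frequency carries much weight, so a typical tuple splits into $O(1+q/\lambda)$
parts. This explains the parameter $g$.

\paragraph{The induction.}
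We use a martingale inequality that measures the large jumps by
$\sum_i\E|X_i|^p$. The induction hypothesis bounds this sum directly, at the same
exponent $p$, with no union bound over hash values or table entries. Moreover,
$\Psi_p(M,\sigma^2)$ does not depend on $M$ when the variance is large. We can
therefore increase $M$ until the variance is small, and only one case remains.

\paragraph{Mixed tabulation.}
Up to a factor of at most $2$, a sum under mixed tabulation is a conditional
expectation of a sum under simple tabulation with $c+1$ characters and spread at
most $1/|\Sigma|$. No second analysis is needed.

\subsection{The Proof in Context}\label{sec:context}

The ordering of the table entries in Lemma~\ref{lem:order} is due to
P\v{a}tra\c{s}cu and Thorup~\cite{PT12}, and to Aamand et al.~\cite{AKKRT20} in the
weighted form. The plan of combining it with a bound on sums of squares and an
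induction on $c$ is that of~\cite{AKKRT20,HT22}. From~\cite{HT22} we also take the
description of $\Psi_p$ as a maximum, which goes back to Lata{\l}a~\cite{Lat97},
the reduction to $d=1$, and the lifting of $v$ to the range $[m]\times\Sigma$.

The three steps above replace the rest of the argument in~\cite{HT22}. There, the
sum of squares is bounded using random signs, a count of dependent tuples of
keys, an inductive sub-Gaussian estimate, and decoupling for chaoses. The main
induction uses decoupling for tangent sequences, bounds on $\Psi_p$ at random
arguments, and two cases. Mixed tabulation takes a further proof with three
cases. We know of no other proof of \eqref{eq:HT-simple} or \eqref{eq:HT-mixed}.
Later work on tabulation follows the same plan~\cite{HT23} or invokes the
result~\cite{BBKHT23}. The recent Bennett-type bounds of Dai et al.~\cite{DHWZ26}
concern a single chaos in independent variables, with unspecified dependence on
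its order.

Our general tools are classical, and we prove them for completeness.
Lemma~\ref{lem:bonami} is a case of Bonami's inequality~\cite{Bon70}.
Lemma~\ref{lem:martingale} is an elementary relative of the Rosenthal--Burkholder
inequalities of Hitczenko~\cite{Hit90} and Pinelis~\cite{Pin94}, proved by Taylor
expansion and induction in the manner of Rio~\cite{Rio09}. The Fourier transform
of a hash function that adds table entries underlies Pagh's compressed matrix
multiplication~\cite{Pag13}. Splitting a dependent family into independent parts
and applying H\"older's inequality is a known device; see Janson~\cite{Jan04}.
Saks, Srinivasan and Valieva~\cite{SSV26} analyze linear hashing through the rank
of a random tuple of keys, using the same bound on the probability of hitting a
span that we use for frequencies.

\section{Preliminaries}

\subsection{Probability Theory}

We write $[P]$ for the indicator of a statement $P$. Given a filtration
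$\cF_0\subseteq\dots\subseteq\cF_n$, we call $X_1,\dots,X_n$ \emph{martingale
differences} if $X_i$ is $\cF_i$-measurable and $\E[X_i\mid\cF_{i-1}]=0$ for every
$i$. We need one fact about chaoses.

\begin{lemma}[Bonami]\label{lem:bonami}
Let $Z=\sum_{x\in\Sigma^c}a_x\prod_{k\in[c]}\eps(k,x_k)$, where the $a_x$ are real
and the $\eps(k,\alpha)$ are independent uniform signs. Then
$\norm{Z^2}{N}\le N^c\sum_xa_x^2$ for every integer $N\ge1$.
\end{lemma}

\begin{proof}
For $c=1$, expand $\E Z^{2N}$. Only even powers of the signs contribute, so
replacing the signs by standard Gaussians can only increase each term. Hence
$\E Z^{2N}\le(2N-1)!!\,(\sum_xa_x^2)^N$, and $(2N-1)!!\le N^N$ by the AM--GM
inequality.

For $c>1$, write $Z=\sum_\alpha\eps(c-1,\alpha)Y_\alpha$ with chaoses $Y_\alpha$ of
order $c-1$. Applying the case $c=1$ conditionally on the $Y_\alpha$ gives
$\norm{Z^2}{N}\le N\norm{\sum_\alpha Y_\alpha^2}{N}\le N\sum_\alpha\norm{Y_\alpha^2}{N}$,
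and the claim follows by induction.
\end{proof}

\subsection{Tabulation Hashing}

The elements of $[c]\times\Sigma$ are called \emph{position characters}, and a key
$x$ is identified with the set $\{(k,x_k):k\in[c]\}$. For any set $y$ of position
characters we write $h(y)=\bigoplus_{\alpha\in y}T(\alpha)$. An ordering
$\alpha_1,\dots,\alpha_n$ of the position characters partitions the keys into
\emph{groups} $G_1,\dots,G_n$, where $G_i$ consists of the keys whose last position
character in the ordering is $\alpha_i$.

\begin{lemma}[\cite{PT12,AKKRT20}]\label{lem:order}
Let $w\colon\Sigma^c\to[0,\rho]$ have total weight $W$. There is an ordering in
which every group has weight $w(G_i)\le\rho^{1/c}W^{1-1/c}$.
\end{lemma}

\begin{proof}
Build the ordering from the end. If $A_k$ is the set of characters not yet placed
in position $k$, then the keys not yet in a group form the box
$A_0\times\dots\times A_{c-1}$. Let $W'\le W$ be its weight. If $W'=0$, any choice
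will do. Otherwise the box has at least $W'/\rho$ keys, so
$|A_k|\ge(W'/\rho)^{1/c}$ for some $k$. Place next the character of $A_k$ whose
keys in the box have the least total weight. Its group has weight at most
$W'/|A_k|\le\rho^{1/c}W^{1-1/c}$.
\end{proof}

\section{Moment Inequalities}

\subsection{The Poisson Benchmark}

\begin{lemma}\label{lem:psi}
Let $u=\log(pM^2/\sigma^2)$ and $s=\min\{p,\max\{2,u\}\}$. Then
\begin{equation}\label{eq:psi}
  \Psi_p(M,\sigma^2)=M\,\frac ps\,e^{-u/s}
  =M\max_{1\le r\le p/2}r\left(\frac{\sigma^2}{pM^2}\right)^{r/p}.
\end{equation}
The function $\Psi_p$ is nondecreasing in both arguments and satisfies
$\Psi_p(tM,t^2\sigma^2)=t\Psi_p(M,\sigma^2)$ for $t>0$. If $u<2$, then increasing
$M$ until $u=2$ does not change $\Psi_p(M,\sigma^2)$.
\end{lemma}

\begin{proof}
The first equality restates Definition~\ref{def:psi}. The logarithm of
$re^{-ur/p}$ has derivative $1/r-u/p$, so the maximum over $[1,p/2]$ is attained at
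$r=p/s$. Each term of the maximum is a constant times $M^{1-2r/p}\sigma^{2r/p}$,
which gives monotonicity and scaling. For $u\le2$ the value is
$\frac12\sqrt p\,\sigma$.
\end{proof}

\subsection{Moments of Martingales}

\begin{lemma}\label{lem:martingale}
Let $p\ge2$ and $M,\sigma>0$. If the martingale differences $X_1,\dots,X_n$ satisfy
\[
  \sum_i\norm{\E[X_i^2\mid\cF_{i-1}]}{p/2}\le\sigma^2
  \qquad\text{and}\qquad
  \sum_i\E|X_i|^p\le M^{p-2}\sigma^2,
\]
then $\norm{\sum_iX_i}{p}\le20\,\Psi_p(M,\sigma^2)$.
\end{lemma}

\begin{proof}
Increasing $M$ preserves the hypotheses, so by Lemma~\ref{lem:psi} we may assume
$u\ge2$, and then scale so that $M=1$. Thus $\sigma^2=pe^{-u}$, $s=\min\{p,u\}$,
and $\Psi:=\Psi_p(1,\sigma^2)=(p/s)e^{-u/s}$.

For real $a$ and $x$, the remainder in the first-order Taylor expansion of
$|a+x|^p$ around $a$ is at most $\frac{p^2}2(|a|+|x|)^{p-2}x^2$. If
$|x|\le\frac s{2p}|a|$ then $|a|+|x|\le e^{s/(2p)}|a|$, and otherwise
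$|a|+|x|\le\frac{3p}s|x|$. Therefore
\[
  |a+x|^p\le|a|^p+p|a|^{p-2}ax+\frac{p^2}2e^{s/2}|a|^{p-2}x^2
  +\frac{p^2}2\left(\frac{3p}s\right)^{p-2}|x|^p .
\]
For $0\le k\le n$ put
\[
  S_k=\sum_{i\le k}X_i,\qquad
  z_k=(17\Psi)^2+pe^{s/2}\sum_{i\le k}\norm{\E[X_i^2\mid\cF_{i-1}]}{p/2}.
\]
Substitute $a=S_{i-1}$ and $x=X_i$ and take expectations. The linear term
vanishes, and H\"older's inequality gives
$\E[|S_{i-1}|^{p-2}X_i^2]\le\norm{S_{i-1}}{p}^{p-2}\norm{\E[X_i^2\mid\cF_{i-1}]}{p/2}$.
Summing over $i\le k$ yields
\[
  \E|S_k|^p\le\sum_{i\le k}\frac p2\norm{S_{i-1}}{p}^{p-2}(z_i-z_{i-1})
  +\frac{ps^2}{18}\left(\frac{3p}s\right)^pe^{-u}.
\]
We have $ps^2/18\le p^3/18\le2^p$, and $e^{-u}\le e^{p-up/s}$ because $s\in\{p,u\}$.
So the last term is at most $(6e\Psi)^p\le z_0^{p/2}$. It follows by induction on
$k$ that $\norm{S_k}{p}^2\le z_k$, since the convexity of $z^{p/2}$ gives
\[
  \E|S_k|^p\le z_0^{p/2}+\sum_{i\le k}\frac p2z_{i-1}^{p/2-1}(z_i-z_{i-1})\le z_k^{p/2}.
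\]
Finally, as $u\ge s\ge2$,
\[
  z_n-z_0\le p^2e^{s/2-u}=s^2e^{s/2-(s-2)u/s}\,\Psi^2\le s^2e^{2-s/2}\,\Psi^2\le16\Psi^2 .
\]
Hence $z_n\le305\Psi^2\le(20\Psi)^2$.
\end{proof}

\section{Concentration for Tabulation Hashing}

\subsection{Analysis of Simple Tabulation}

In this subsection $\lambda=2+\log(1/\rho)/c$ and $g=1+p/\lambda$, as in
Theorem~\ref{thm:simple}. Note that
\[
  \rho^{1/c}=e^{2-\lambda},\qquad 1\le g\le p,
\]
and that $g$ is nondecreasing in $c$ when $p$ and $\rho$ are fixed.

\subsubsection{The Sum of Squares}

\begin{lemma}\label{lem:squares}
Under the hypotheses of Theorem~\ref{thm:simple},
\[
  \norm{\frac1m\sum_{j\in[m]}\Bigl(\sum_{x\in\Sigma^c}v(x,h(x)\xor j)\Bigr)^2}{p/2}
  \le(17g)^c\,\sigma_v^2 .
\]
\end{lemma}

\begin{proof}
Scale so that $\sigma_v=1$. By \eqref{eq:fourier} and Parseval's identity, the
variable to be bounded is $Q=\sum_\xi Z_\xi^2$. We bound $\norm Qq$ for the integer
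$q=\lceil p/2\rceil\le p$.

Put $\mu(\xi)=\sum_x\hat v(x,\xi)^2$. By Parseval's identity, $\mu$ is a probability
distribution on the frequencies. We have $\mu(0)=0$ because $v$ is centered, and
\eqref{eq:spread} gives
\[
  \mu(\xi)\le\frac1{m^2}\sum_x\norm{v[x]}{1}^2\le\rho\qquad\text{for every }\xi .
\]
Frequencies with $\mu(\xi)=0$ have $Z_\xi=0$ and can be ignored.

If $\xi_1,\dots,\xi_t$ are linearly independent and $j$ is uniform in $\F_2^l$, then
the bits $\langle\xi_1,j\rangle,\dots,\langle\xi_t,j\rangle$ are independent and
uniform. Applying this to every entry of $T$ shows that $Z_{\xi_1},\dots,Z_{\xi_t}$
are independent. Now suppose that the indices of a tuple $(\xi_1,\dots,\xi_q)$ are
partitioned into sets $I_1,\dots,I_N$, each indexing a linearly independent
family. H\"older's inequality, independence and Lemma~\ref{lem:bonami} give
\begin{equation}\label{eq:holder}
  \E\prod_{i=1}^qZ_{\xi_i}^2
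  \le\prod_{a=1}^N\Bigl\lVert\prod_{i\in I_a}Z_{\xi_i}^2\Bigr\rVert_N
  =\prod_{i=1}^q\norm{Z_{\xi_i}^2}{N}
  \le N^{cq}\prod_{i=1}^q\mu(\xi_i).
\end{equation}

To choose the partition, cut $1,\dots,q$ into $\lceil q/b\rceil$ consecutive blocks
of length at most $b=\lceil\lambda/2\rceil$. Call $i$ \emph{bad} if $\xi_i$ lies in
the span of the earlier frequencies of its block. Each bad index forms a part by
itself, and the other indices of each block form one part. If there are $B$ bad
indices, then $N\le1+2q/\lambda+B$. Summing \eqref{eq:holder} over all tuples gives
$\E Q^q\le\E N^{cq}$, where on the right $\xi_1,\dots,\xi_q$ are independent samples
from $\mu$.

Given the earlier samples, an index is bad with probability at most
$2^{b-1}\rho\le e^{c\lambda/2}\rho=e^{2c-c\lambda/2}$. Consequently
$\E e^{c\lambda B/2}\le(1+e^{2c})^q\le e^{3cq}$. Using $y\le e^{y-1}$ with
$y=\lambda B/(2q)$, we get
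\[
  \E\left(\frac{\lambda B}{2q}\right)^{cq}\le e^{-cq}\,\E e^{c\lambda B/2}\le e^{2cq}.
\]
Thus $\norm{N}{cq}\le1+(2+2e^2)q/\lambda\le17g$, and
$\norm Qq\le\norm N{cq}^c\le(17g)^c$.
\end{proof}

\subsubsection{The Moment Bound for Simple Tabulation Hashing}

\begin{simpleagain}
\simplestatement
\end{simpleagain}

\begin{proof}
We use induction on $c$, with $p$ and $\rho$ fixed. For $c=1$ the terms
$X_x=v(x,h(x))$ are independent, have mean zero, and satisfy
$\E|X_x|^p\le M_v^{p-2}\E X_x^2$. So Lemma~\ref{lem:martingale} gives the result.

Let $c\ge2$ and $D'=(400g)^{c-2}$. By the last part of Lemma~\ref{lem:psi}, the
claimed bound is unchanged if $M_v$ is replaced by
$M=\max\{M_v,e\sigma_v/\sqrt{pD}\}$. Scale $v$ so that $M=1$. Then
\[
  |v|\le1,\qquad\sigma_v^2\le e^{-2}pD,
\]
and we must show that $\norm{V_v}{p}\le20\Psi_p(D,D\sigma_v^2)$.

\emph{The martingale.}
Give the key $x$ the weight $w(x)=\frac1m\norm{v[x]}{2}^2$, so that the total weight
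is $\sigma_v^2$. By $|v|\le1$ and \eqref{eq:spread} we have
$w(x)\le\frac1m\norm{v[x]}{1}\le\sqrt{\rho w(x)}$, that is, $w(x)\le\rho$. Order the
position characters by Lemma~\ref{lem:order}. Since $g\le p$ and $c\ge2$,
\begin{equation}\label{eq:light}
  y_i:=\frac{w(G_i)}{pD'}
  \le\frac{e^{2-\lambda}(e^{-2}pD)^{1-1/c}}{pD'}
  =e^{-\lambda}\left(\frac{400e^2g}p\right)^{1/c}
  \le400e^{-\lambda}.
\end{equation}
Let $\cF_i$ be generated by $T(\alpha_1),\dots,T(\alpha_i)$, and put
\[
  F_i(j)=\sum_{x\in G_i}v\bigl(x,h(x\setminus\{\alpha_i\})\xor j\bigr),
  \qquad X_i=F_i(T(\alpha_i)).
\]
The function $F_i$ is $\cF_{i-1}$-measurable and sums to zero over $j$, while
$T(\alpha_i)$ is uniform and independent of $\cF_{i-1}$. So the $X_i$ are martingale
differences, and $V_v=\sum_iX_i$. Groups of weight zero have $X_i=0$ and can be
ignored.

Deleting $\alpha_i$ maps $G_i$ injectively into $\Sigma^{c-1}$. The rows $v[x]$ with
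$x\in G_i$, extended by zero, thus form a centered value function on $\Sigma^{c-1}$.
It is bounded by $1$, has spread at most $\rho$, and has variance parameter
$w(G_i)$. Shifting its second argument by a fixed $j$ preserves these properties.
Hence both Lemma~\ref{lem:squares} and the induction hypothesis apply to $F_i$ with
$c-1$ characters. By monotonicity we may use them with the present value of $g$.

\emph{The conditional variances.}
Lemma~\ref{lem:squares} gives
\begin{equation}\label{eq:variances}
  \norm{\E[X_i^2\mid\cF_{i-1}]}{p/2}
  =\Bigl\lVert\frac1m\sum_jF_i(j)^2\Bigr\rVert_{p/2}
  \le(17g)^{c-1}w(G_i)\le D\,w(G_i).
\end{equation}

\emph{The jumps.}
Condition on $T(\alpha_i)$. The induction hypothesis and \eqref{eq:psi} give
\[
  \E|X_i|^p\le\bigl(20\,\Psi_p(D',D'w(G_i))\bigr)^p
  =(20D')^p\,y_i\max_{1\le r\le p/2}r^py_i^{r-1}.
\]
For $1\le r\le p/2$ we have $r\le g+(r-1)\le ge^{(r-1)/g}\le ge^{\lambda(r-1)/p}$.
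Together with \eqref{eq:light}, this shows that
$r^py_i^{r-1}\le g^p400^{r-1}\le g^p20^{p-2}$. Therefore
\begin{equation}\label{eq:jumps}
  \E|X_i|^p\le\frac{(400gD')^p}{400pD'}\,w(G_i)\le D^{p-1}w(G_i),
\end{equation}
where we used $D=400gD'\le400pD'$.

Summed over $i$, \eqref{eq:variances} and \eqref{eq:jumps} are the hypotheses of
Lemma~\ref{lem:martingale} with $D$ in place of $M$ and $D\sigma_v^2$ in place of
$\sigma^2$. That lemma completes the induction.
\end{proof}

\subsection{The Moment Bound for Mixed Tabulation Hashing}

\begin{mixedagain}
\mixedstatement
\end{mixedagain}

\begin{proof}
Condition on the last $d-1$ coordinates of $h_2$ and the last $d-1$ tables of
$h_3$. This shifts each row $v[x]$ by a fixed element of $[m]$, which keeps $v$
centered and preserves $M_v$ and $\sigma_v$. So we may assume $d=1$. Then
$h_3\colon\Sigma\to[m]$ is fully random, and
\[
  V_v=\sum_{\beta\in\Sigma}F_\beta(h_3(\beta)),
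  \qquad\text{where}\quad
  F_\beta(j)=\sum_{x:\,h_2(x)=\beta}v(x,h_1(x)\xor j).
\]
Each $F_\beta$ sums to zero over $j$.

Let $\tau\colon\Sigma\to\Sigma$ be fully random and independent of $h_1,h_2,h_3$. If
$\alpha$ is the least element of $\tau^{-1}(\tau(\alpha))$, put
$A(\alpha)=h_3(\tau(\alpha))$. Otherwise let $A(\alpha)$ be a fresh uniform element
of $[m]$. No entry of $h_3$ is used twice, so the table
$\alpha\mapsto(A(\alpha),\tau(\alpha))$ is fully random and independent of
$(h_1,h_2)$. Hence
\[
  h'(x,\alpha)=\bigl(h_1(x)\xor A(\alpha),\;h_2(x)\xor\tau(\alpha)\bigr)
\]
is a simple tabulation function from $\Sigma^{c+1}$ to $[m]\times\Sigma$.

Define $v'((x,\alpha),(j,\beta))=v(x,j)[\beta=0]$. This value function is centered
and has $M_{v'}=M_v$. Both the number of keys and the size of the range have grown
by a factor $|\Sigma|$, so $\sigma_{v'}=\sigma_v$. Each row is supported on at most
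a $1/|\Sigma|$ fraction of the range, so the spread is at most $1/|\Sigma|$. The
hash-based sum of $v'$ under $h'$ is
\[
  V'=\sum_{\alpha\in\Sigma}F_{\tau(\alpha)}(A(\alpha)),
\]
and Theorem~\ref{thm:simple}, with $c+1$ characters and $\rho=1/|\Sigma|$, gives
$\norm{V'}{p}\le20\Psi_p(DM_v,D\sigma_v^2)$.

Averaging over the fresh values of $A$ removes their terms from $V'$ and leaves
$\sum_{\beta\in\tau(\Sigma)}F_\beta(h_3(\beta))$. Each $\beta$ lies in $\tau(\Sigma)$
with probability $\kappa=1-(1-1/|\Sigma|)^{|\Sigma|}\ge1/2$. Thus
$\E[V'\mid h_1,h_2,h_3]=\kappa V_v$, and Jensen's inequality gives
$\norm{V_v}{p}\le2\norm{V'}{p}$.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

The following example is not needed for the proofs above. It shows that $K_c$ in
\eqref{eq:HT-simple} has the right form, up to the value of $L_2$.

\begin{proposition}
Let $c\ge2$, $p=|\Sigma|=c$, $m=2^c$ and $v(x,j)=m[j=0]-1$, and let $h$ be a simple
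tabulation function. Then $\gamma_p\le2$. If
$\norm{V_v}{p}\le L\Psi_p(DM_v,D\sigma_v^2)$ for some $L\ge1$ and $D>0$, then
$D\ge c^{c-1}/(L^28^c)$.
\end{proposition}

\begin{proof}
We have $M_v\le2^c$, $\sigma_v^2\le2^cc^c$ and $\rho_v\le4/m$. In particular
$\gamma_p\le\max\{\log m+\log c,\,c\}/\log m\le2$.

By \eqref{eq:fourier}, $V_v=\sum_{\xi\ne0}Z_\xi$ with
$Z_\xi=\prod_{k\in[c]}\sum_{\alpha\in\Sigma}\chi_\xi(T(k,\alpha))$. These variables
are pairwise independent and have mean zero, so $\E[V_v\mid Z_\xi]=Z_\xi$ for any
fixed $\xi\ne0$. With probability $2^{-c^2}$ all signs in $Z_\xi$ are positive, and
then $Z_\xi=c^c$. Hence $\norm{V_v}{p}\ge\norm{Z_\xi}{p}\ge(c/2)^c$.

By \eqref{eq:psi}, $\Psi_p(M,\sigma^2)\le\max\{pM,\sqrt p\,\sigma\}$. The assumed
bound therefore implies $(c/2)^c\le L\max\{c2^cD,\sqrt{2^cc^{c+1}D}\}$, and the
claim follows.
\end{proof}

\begin{thebibliography}{99}

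\bibitem{AKKRT20}
A.~Aamand, J.~B.~T. Knudsen, M.~B.~T. Knudsen, P.~M.~R. Rasmussen and M.~Thorup.
Fast hashing with strong concentration bounds.
In \emph{Proc.\ STOC}, 2020. arXiv:1905.00369.

\bibitem{BBKHT23}
I.~O. Bercea, L.~Beretta, J.~Klausen, J.~B.~T. Houen and M.~Thorup.
Locally uniform hashing.
In \emph{Proc.\ FOCS}, 2023. arXiv:2308.14134.

\bibitem{Bon70}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann.\ Inst.\ Fourier}, 20(2):335--402, 1970.

\bibitem{DKRT15}
S.~Dahlgaard, M.~B.~T. Knudsen, E.~Rotenberg and M.~Thorup.
Hashing for statistics over $k$-partitions.
In \emph{Proc.\ FOCS}, 2015. arXiv:1411.7191.

\bibitem{DHWZ26}
G.~Dai, Y.~He, K.~Wang and Y.~Zhu.
Concentration of bounded sparse chaoses and sparse Khatri--Rao embeddings.
arXiv:2609.28875, 2026.

\bibitem{Hit90}
P.~Hitczenko.
Best constants in martingale version of Rosenthal's inequality.
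\emph{Ann.\ Probab.}, 18(4):1656--1668, 1990.

\bibitem{HT22}
J.~B.~T. Houen and M.~Thorup.
Understanding the moments of tabulation hashing via chaoses.
In \emph{Proc.\ ICALP}, 2022. arXiv:2205.01453.

\bibitem{HT23}
J.~B.~T. Houen and M.~Thorup.
A sparse Johnson--Lindenstrauss transform using fast hashing.
In \emph{Proc.\ ICALP}, 2023. arXiv:2305.03110.

\bibitem{Jan04}
S.~Janson.
Large deviations for sums of partly dependent random variables.
\emph{Random Structures Algorithms}, 24(3):234--248, 2004.

\bibitem{Lat97}
R.~Lata{\l}a.
Estimation of moments of sums of independent real random variables.
\emph{Ann.\ Probab.}, 25(3):1502--1513, 1997.

\bibitem{Pag13}
R.~Pagh.
Compressed matrix multiplication.
\emph{ACM Trans.\ Comput.\ Theory}, 5(3), Article 9, 2013.

\bibitem{PT12}
M.~P\v{a}tra\c{s}cu and M.~Thorup.
The power of simple tabulation hashing.
\emph{J.~ACM}, 59(3), Article 14, 2012.

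\bibitem{Pin94}
I.~Pinelis.
Optimum bounds for the distributions of martingales in Banach spaces.
\emph{Ann.\ Probab.}, 22(4):1679--1706, 1994.

\bibitem{Rio09}
E.~Rio.
Moment inequalities for sums of dependent random variables under projective conditions.
\emph{J.~Theoret.\ Probab.}, 22(1):146--163, 2009.

\bibitem{SSV26}
M.~Saks, A.~Srinivasan and R.~Valieva.
Concentration from product moments via an additional element of randomness.
arXiv:2608.04125, 2026.

\bibitem{Zob70}
A.~L. Zobrist.
A new hashing method with application for game playing.
Technical Report 88, Computer Sciences Department, University of Wisconsin, 1970.

\end{thebibliography}

\end{document}
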